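\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\numberwithin{equation}{section}

\def\IR{\mathbb{R}}
\def\IC{\mathbb{C}}
\def\IN{\mathbb{N}}
\def\K{\mathcal{K}}
\def\F{\mathcal{F}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cT{\mathcal{T}}
\def\e{\varepsilon}
\def\ii{\mathrm{i}}

\title{A short proof of the $K$-theory isomorphism between maximal and reduced Roe algebras for A-by-CE coarse fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L. Guo, Z. Luo, Q. Wang and Y. Zhang proved that if a metric space with bounded geometry admits an A-by-CE coarse fibration, then the quotient maps from its maximal Roe algebra and maximal uniform Roe algebra onto the reduced ones are isomorphisms on $K$-theory. We give a short, self-contained proof of both statements. An explicit path, built from the resolvent of one operator on Fock space, contracts any given unitary over the kernel of the quotient map after stabilization. The proof uses no twisted Roe algebras, no $C^*$-algebra of a Hilbert space, no cutting and pasting, and no $E$-theory or $KK$-theory.
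\end{abstract}

\section{Introduction}

The maximal and reduced $C^*$-algebras of a non-amenable group are different, but $K$-theory often fails to see the difference. J. Cuntz \cite{Cuntz} studied this phenomenon under the name of $K$-amenability and established it for free groups. P. Julg and A. Valette \cite{JV} treated groups acting on trees with amenable stabilizers, and N. Higson and G. Kasparov \cite{HK} treated all a-T-menable groups.

In coarse geometry, the corresponding question concerns the quotient maps
$$\lambda:C^*_{\max}(X)\to C^*(X)\quad\mbox{and}\quad\lambda:C^*_{u,\max}(X)\to C^*_u(X)$$
for a metric space $X$ with bounded geometry \cite{GWY}. J. \v{S}pakula and R. Willett \cite{SW} showed that both maps are injective when $X$ has property A. Building on G. Yu's work \cite{Yu}, they also showed that both are isomorphisms on $K$-theory when $X$ coarsely embeds into Hilbert space. L. Guo, Z. Luo, Q. Wang and Y. Zhang \cite{GLWZ} combined the two hypotheses, following the work of J. Deng, Q. Wang and G. Yu \cite{DWY} on relative expanders.

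We recall their setting. A family $\{X_c\}$ of metric spaces has \emph{equi-property A} if, for all $R,\eta>0$, there are $r>0$ and non-negative unit vectors $\xi^c_x\in\ell^2(X_c)$, for all $c$ and $x\in X_c$, such that $\xi^c_x$ is supported within distance $r$ of $x$, and $\|\xi^c_x-\xi^c_y\|<\eta$ when $d(x,y)\le R$.

\begin{Def}[\cite{GLWZ}]\label{fibration}
Let $X$ and $Y$ be discrete metric spaces with bounded geometry. A map $p:X\to Y$ is an \emph{A-by-CE coarse fibration} if
\begin{enumerate}
\item[(1)] $\sup\{d(p(x),p(y)):d(x,y)\le R\}<\infty$ for every $R>0$;
\item[(2)] the family $\{p^{-1}(B_Y(c,S))\}_{c\in Y}$ has equi-property A for every $S>0$;
\item[(3)] there is a coarse embedding $f$ of $Y$ into a Hilbert space. That is,
$$\rho_-(d(c,c'))\le\|f(c)-f(c')\|\le\rho_+(d(c,c'))\qquad(c,c'\in Y)$$
for some non-decreasing functions $\rho_\pm$ tending to infinity.
\end{enumerate}
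\end{Def}

The purpose of this paper is to give a simpler proof of their main result.

\begin{Thm}[{\cite[Theorem 1.2]{GLWZ}}]\label{main}
If a discrete metric space $X$ with bounded geometry admits an A-by-CE coarse fibration, then both
$$\lambda_*:K_*(C^*_{\max}(X))\to K_*(C^*(X))\quad\mbox{and}\quad\lambda_*:K_*(C^*_{u,\max}(X))\to K_*(C^*_u(X))$$
are isomorphisms.
\end{Thm}

The proofs in \cite{SW,GLWZ} use the Dirac--dual-Dirac method, as does the recent variant for Hecke pairs in \cite{GWYao}. One forms twisted Roe algebras with coefficients in the $C^*$-algebra of a Hilbert space \cite{HKT}, and identifies their maximal and reduced completions by cutting them into ideals. One then constructs Bott and Dirac asymptotic morphisms for each completion and computes their composition. The uniform case needs a Morita equivalence in addition. There is also an approach through J.-L. Tu's theorem on a-T-menable groupoids \cite{Tu}, which itself rests on the Dirac--dual-Dirac method; see \cite[Remark 1.5]{SW}. The proof of Yu's theorem in \cite[Chapter 12]{WY} dispenses with the $C^*$-algebra of a Hilbert space, but retains twisted algebras and cutting and pasting.

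We show instead that the ideal $I=\ker\lambda$ has zero $K$-theory. Translations of Fock space along $s\cdot f\circ p$ twist the maximal algebra into a family of representations $\pi_s$, $s\ge0$. If $D$ is a Bott--Dirac operator, then
$$\pi_s(a)(1+\ii D/s)^{-1}\longrightarrow0\quad\mbox{as }s\to\infty,\qquad\mbox{for every }a\in I.$$
This follows from an elementary Gaussian estimate and one Schur multiplier argument, and it takes the place of the twisted algebras. It allows us to contract a unitary over $I$ by the single formula \eqref{path}. From $K$-theory we need only stability, ordinary Bott periodicity and the six-term exact sequence. The uniform and non-uniform cases are proved at the same time.

Several ingredients are borrowed. The weighted Bott--Dirac operator, the choice of almost invariant weights and the homotopy that rescales translations are due to N. Higson, G. Kasparov and J. Trout \cite{HKT,HK}. Deforming a representation alongside a Fredholm operator goes back to \cite{Cuntz,JV}. Lemma \ref{frames} is a variant of Yu's choice of finite-dimensional subspaces in \cite{Yu}, and the colouring argument in Proposition \ref{truncation} is that of \cite[Lemma 2.2]{SW}. The projections \eqref{projection} come from the usual Cayley transform description of graded $K$-theory (see \cite{HG}). Our contribution is the vanishing statement above and its direct application to $\ker\lambda$.

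Section 2 recalls the Roe algebras and explains how to twist them by a unitary cocycle. Section 3 constructs the representations $\pi_s$ and proves the estimates. Section 4 deduces Theorem \ref{main}.

\section{Preliminaries}

In this section we fix notation that covers both kinds of Roe algebra. Throughout, $X$ has bounded geometry: for each $R$, the balls of radius $R$ have uniformly bounded cardinality. Let $\cC$ be either $\IC$ or the algebra of compact operators on $\ell^2(\IN)$.

\begin{Def}
Let $\IC^R[X]$ be the space of $X$-by-$X$ matrices $T$ over $\cC$ such that $T(x,y)=0$ for $d(x,y)>R$ and $\|T\|_\infty:=\sup_{x,y}\|T(x,y)\|<\infty$. Let $A$ be the completion of the $*$-algebra $\IC[X]=\bigcup_R\IC^R[X]$ in the supremum $\|\cdot\|$ of the norms of all its $*$-representations. Let $\lambda$ be the representation of $A$ by matrix multiplication on $\ell^2(X)$ or on $\ell^2(X,\ell^2(\IN))$, respectively, and put $I=\ker\lambda$.
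\end{Def}

Thus $A\to\lambda(A)$ is the map $C^*_{u,\max}(X)\to C^*_u(X)$ in the first case, and the map $C^*_{\max}(X)\to C^*(X)$ in the second.

We recall the basic norm estimate of \cite{GWY}. By a greedy colouring, the set $\{(x,y):d(x,y)\le R\}$ splits into a finite number $n_R$ of \emph{partial translations}, that is, subsets meeting each row and each column at most once. If $T$ is supported on a partial translation, then $T^*T$ lies in the $C^*$-algebra $\ell^\infty(X,\cC)$ of diagonal matrices, so $\|T\|\le\|T\|_\infty$. Hence
\begin{equation}\label{basic}
\|T\|_\infty\le\|\lambda(T)\|\le\|T\|\le n_R\|T\|_\infty\qquad(T\in\IC^R[X]).
\end{equation}
Note also that $\ell^\infty(X)$ acts on $A$ by multipliers. Indeed, if $|g|\le1$ and $g'=(1-|g|^2)^{1/2}$, then $T^*T-(gT)^*(gT)=(g'T)^*(g'T)\ge0$.

Now let $\F$ be a separable Hilbert space and $\K=\K(\F)$. We regard bounded operators on $\F$ as multipliers of $A\otimes\K$. Through $\lambda\otimes\mathrm{id}$, an element of $A\otimes\K$ has matrix entries in $\cC\otimes\K$, which depend continuously on the element. If they all vanish, then the element lies in $I\otimes\K$, because its coefficients with respect to an orthonormal basis of $\F$ lie in $I$.

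Let $\cT^R$ be the space of matrices over $\cC\otimes\K$ that are $\|\cdot\|_\infty$-limits of elements of the algebraic tensor product $\IC^R[X]\odot\K$. The proof of \eqref{basic} applies to $\IC^R[X]\odot\K$, with diagonal algebra $\ell^\infty(X,\cC)\otimes\K\subseteq\ell^\infty(X,\cC\otimes\K)$. So $\cT=\bigcup_R\cT^R$, with the matrix operations, is a dense $*$-subalgebra of $A\otimes\K$, and
\begin{equation}\label{basicK}
\|Z\|\le n_R\|Z\|_\infty\qquad(Z\in\cT^R).
\end{equation}

\begin{Lem}\label{twist}
Let $U(x,y)$, $x,y\in X$, be unitaries on $\F$ with $U(x,y)U(y,z)=U(x,z)$. Suppose that $\{U(x,y)K:d(x,y)\le R\}$ is norm precompact for all $R>0$ and $K\in\K$. Then multiplication on $\cT$ by the matrices
$$\pi(T)(x,y)=T(x,y)\otimes U(x,y)\qquad(T\in\IC[X])$$
extends to a $*$-homomorphism $\pi:A\to M(A\otimes\K)$. For $K\in\K$ we have $\pi(\IC^R[X])K\subseteq\cT^R$ and $\pi(I)K\subseteq I\otimes\K$.
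\end{Lem}

\begin{proof}
By the cocycle identity, $\pi$ preserves products and adjoints of matrices. Let $T\in\IC^R[X]$. On $\{d(x,y)\le R\}$, the function $U(x,y)K$ is a uniform limit of functions with finitely many values, so $\pi(T)K\in\cT^R$. Hence $\pi(T)(T'\otimes K)=(\pi(T)K)(T'\otimes1)\in\cT$ for $T'\in\IC[X]$, and uniform approximation gives $\pi(T)\cT\subseteq\cT$.

If $T$ is supported on a partial translation, then $\pi(T)^*\pi(T)=T^*T\otimes1$, so $\|\pi(T)Z\|\le\|T\|\|Z\|$ for $Z\in\cT$. Taking finite sums, we see that every $\pi(T)$ defines a multiplier of $A\otimes\K$, with adjoint $\pi(T^*)$. By maximality of the norm, $\pi$ extends to $A$. By continuity, $\pi(a)K$ has entries $\lambda(a)(x,y)\otimes U(x,y)K$ for every $a\in A$, and these vanish if $a\in I$.
\end{proof}

\section{The twisted representations}

In this section we apply Lemma \ref{twist} to cocycles that come from an A-by-CE coarse fibration $p:X\to Y$. As $Y$ is countable, we may take the coarse embedding $f$ to have values in the real Hilbert space $H=\ell^2(\IN,\IR)$. Let $v_1,v_2,\dots$ be the standard basis of $H$, and let $V$ be its linear span.

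We begin by recalling Fock space. Let $\F$ be the complex Hilbert space of differential forms in variables $z_1,z_2,\dots$ with orthonormal basis $z^\alpha dz_J/\sqrt{\alpha!}$. Here $\alpha$ is a finitely supported multi-index and $J\subset\IN$ is finite. Let $\gamma$ be the grading operator $(-1)^{|J|}$, and let $P$ be the rank one projection onto the constants. Let $\cD\subset\F$ be the span of the forms $\exp(u\cdot z)z^\alpha dz_J$ with $u\in V$. On $\cD$, the operator $\partial_i=\partial/\partial z_i$ is adjoint to multiplication by $z_i$. We write $c_i^*$ for exterior multiplication by $dz_i$ and $c_i$ for its adjoint, so that
$$\partial_iz_j-z_j\partial_i=\delta_{ij}=c_ic_j^*+c_j^*c_i.$$

We use two standard families of unitaries on $\F$ (see \cite[\S\S19--20]{Par}). For $u\in V$, the Weyl operator is
$$(W(u)\xi)(z)=\exp(u\cdot z-\|u\|^2/2)\,\xi(z-u).$$
It is strongly continuous in $u$. For an orthogonal operator $O$ on $H$ with $OV=V$, the second quantization $\Gamma(O)$ is the substitution $v\cdot z\mapsto Ov\cdot z$, $v\cdot dz\mapsto Ov\cdot dz$. These unitaries map $\cD$ onto itself, commute with $\gamma$, and satisfy
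\begin{equation}\label{weyl}
W(u)W(v)=W(u+v),\quad\Gamma(O)\Gamma(O')=\Gamma(OO'),\quad\Gamma(O)W(u)=W(Ou)\Gamma(O).
\end{equation}

For a symmetric linear map $m:V\to V$, define a symmetric operator on $\cD$ by
$$D(m)=\sum_{i,j}m_{ij}(c_i^*\partial_j+c_iz_j).$$
The sum is finite on each vector. The commutation relations give
\begin{equation}\label{square}
D(m)^2=\sum_{i,j}(m^2)_{ij}(z_i\partial_j+c_i^*c_j).
\end{equation}
Conjugation by $\Gamma(O)$ is a change of basis, and conjugation by $W(u)$ subtracts $u_j$ from both $z_j$ and $\partial_j$. Therefore
\begin{equation}\label{conj}
\begin{aligned}
\Gamma(O)D(m)\Gamma(O)^*&=D(OmO^*),\\
W(u)D(m)W(u)^*&=D(m)-\textstyle\sum_i(mu)_i(c_i+c_i^*).
\end{aligned}
\end{equation}
The last sum has square $\|mu\|^2$, so its norm is $\|mu\|$.

Let $w=\mathrm{diag}(w_i)$ with $w_i\ge1$ and $w_i\to\infty$. By \eqref{square}, $z^\alpha dz_J$ is an eigenvector of $D(w)^2$ with eigenvalue $\sum_iw_i^2\alpha_i+\sum_{i\in J}w_i^2$. Only finitely many basis vectors have eigenvalue below a given bound, and $D(w)$ preserves their span. So the closure $D$ of $D(w)$ is self-adjoint with compact resolvent. It anticommutes with $\gamma$, and its kernel is $P\F$. Put
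$$G_s=(1+\ii D/s)^{-1}\quad(s>0),\qquad G_0=P.$$
This is a norm continuous path in $\K$ for $s\in[0,\infty)$. Let $Q_r\in\K$ be the spectral projection of $D$ for $[-r,r]$.

\begin{Lem}\label{estimates}
For $u$ and $O$ as above and $r,s>0$, we have
\begin{enumerate}
\item[(1)] $\|[W(u)\Gamma(O),G_s]\|\le\|wu\|/s+\|OwO^*-w\|$;
\item[(2)] $\|Q_rW(u)\Gamma(O)Q_r\|\le\exp(2r\|u\|-\|u\|^2/2)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $U$ be $W(u)$ or $\Gamma(O)$, and put $E=UDU^*-D$ on $\cD$. The vectors $\eta=(1+\ii D/s)\xi$ with $\xi\in\cD$ are dense in $\F$. They satisfy
$$\|\eta\|^2=\|\xi\|^2+\|D\xi\|^2/s^2\quad\mbox{and}\quad\|(UG_sU^*-G_s)\eta\|\le\|E\xi\|/s,$$
the latter by the resolvent identity. For $U=W(u)$, \eqref{conj} gives $\|E\xi\|\le\|wu\|\|\xi\|$, so $\|[U,G_s]\|\le\|wu\|/s$. For $U=\Gamma(O)$, we have $E=D(m)$ with $m=OwO^*-w$, which we may assume bounded. By \eqref{square} and $w\ge1$,
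$$\|E\xi\|^2\le\|m\|^2\sum_i(\|\partial_i\xi\|^2+\|c_i\xi\|^2)\le\|m\|^2\|D\xi\|^2,$$
so $\|[U,G_s]\|\le\|m\|$. Now add the two bounds.

(2) The range of $Q_r$ lies in the space $\mathcal P\subset\cD$ of forms whose coefficients are polynomials of degree at most $r^2$. This space is invariant under $\Gamma(O)$ and under $\partial_u=\sum_iu_i\partial_i$. For $\xi\in\mathcal P$ we have $\|\partial_u\xi\|^2\le\|u\|^2\sum_i\|\partial_i\xi\|^2\le r^2\|u\|^2\|\xi\|^2$. Hence, for unit vectors $\xi,\eta\in\mathcal P$,
\[
|\langle W(u)\xi,\eta\rangle|=e^{-\|u\|^2/2}\,|\langle e^{-\partial_u}\xi,e^{\partial_u}\eta\rangle|\le e^{-\|u\|^2/2}e^{2r\|u\|}.\qedhere
\]
\end{proof}

For the rest of the section, fix $R,\e>0$. Let $\varphi:X\to H$ be a positive multiple of $f\circ p$, so small that $\|\varphi(x)-\varphi(y)\|\le\e$ whenever $d(x,y)\le R$. To obtain the precompactness required in Lemma \ref{twist}, we choose a frame of $H$ at each point of $X$.

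\begin{Lem}\label{frames}
There are integers $d_0<d_1<\cdots$ and orthogonal operators $O_x$ on $H$, $x\in X$, with the following property. Put
$$V_n=\mathrm{span}\{v_1,\dots,v_{d_n}\},\quad O(x,y)=O_xO_y^*,\quad b(x,y)=O_x(\varphi(x)-\varphi(y)).$$
Then $O(x,y)V_n\subseteq V_{n+1}$ and $b(x,y)\in V_{n+1}$ whenever $n\ge0$ and $d(x,y)\le R+n$.
\end{Lem}

\begin{proof}
Let $d_0=1$, and let $E_0(x)$ be a line through $0$ containing $\varphi(x)$. Suppose that subspaces $E_n(x)$ of dimension $d_n$ have been chosen for all $x$. Consider the span of $v_1,\dots,v_{n+1}$ and all $E_n(y)$ with $d(x,y)\le R+n$. By bounded geometry, its dimension is at most some $d_{n+1}>d_n$ independent of $x$. Enlarge it to a subspace $E_{n+1}(x)$ of dimension exactly $d_{n+1}$.

For each $x$, the spaces $E_n(x)$ increase and have dense union. So there is an orthogonal operator $O_x$ with $O_xE_n(x)=V_n$ for all $n$. If $d(x,y)\le R+n$, then $E_{n+1}(x)$ contains $E_n(y)$, $\varphi(x)$ and $\varphi(y)$, as required.
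\end{proof}

In particular, $O(x,y)V=V$ and $b(x,y)\in V$ for all $x,y$. Let $P_n$ be the projection of $H$ onto $V_n$. From now on, $D$, $G_s$ and $Q_r$ are formed with the weight
$$w=1+\e\sum_{n\ge1}(1-P_n).$$
Suppose that $d(x,y)\le R$, and write $O=O(x,y)$. Lemma \ref{frames}, applied to $(x,y)$ and $(y,x)$, gives $P_{n-1}\le OP_nO^*\le P_{n+1}$ for $n\ge1$. By telescoping, $OwO^*-w=\e\sum_{n\ge1}(P_n-OP_nO^*)$ lies between $-\e$ and $\e$ as a quadratic form on $V$. Moreover $b(x,y)\in V_1$, where $w$ is the identity. Thus
\begin{equation}\label{small}
\|O(x,y)wO(x,y)^*-w\|\le\e\quad\mbox{and}\quad\|wb(x,y)\|\le\e\qquad\mbox{if }d(x,y)\le R.
\end{equation}

For $s\ge0$, define
$$U_s(x,y)=W(s\,b(x,y))\,\Gamma(O(x,y)).$$
Since $b(x,z)=b(x,y)+O(x,y)b(y,z)$, the relations \eqref{weyl} show that $U_s$ satisfies the cocycle identity. The goal of this section is the following result.

\begin{Thm}\label{family}
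Each $U_s$ defines, as in Lemma \ref{twist}, a $*$-homomorphism $\pi_s:A\to M(A\otimes\K)$ whose range commutes with $\gamma$. These have the following properties.
\begin{enumerate}
\item[(1)] For $a\in A$ and $K\in\K$, the path $s\mapsto\pi_s(a)K$ is norm continuous. It lies in $I\otimes\K$ if $a\in I$. Also $\pi_0(a)P=a\otimes P$.
\item[(2)] $\|[\pi_s(T),G_s]\|\le2\e n_R\|T\|_\infty$ for all $T\in\IC^R[X]$ and $s\ge0$.
\item[(3)] $\lim_{s\to\infty}\|\pi_s(a)G_s\|=0$ for all $a\in I$.
\end{enumerate}
\end{Thm}

Property A enters only through the next proposition. For $T\in\IC[X]$ and $S>0$, let $T_S$ be the matrix that agrees with $T$ at the pairs $(x,y)$ with $p(y)\in B_Y(p(x),S)$ and is zero elsewhere.

\begin{Pro}\label{truncation}
Let $N_S=\sup_{c\in Y}|B_Y(c,S)|$. Then $\|T_S\|\le\sqrt{N_S}\,\|\lambda(T)\|$ for all $T\in\IC[X]$.
\end{Pro}

We first deduce the theorem, and then prove the proposition.

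\begin{proof}[Proof of Theorem \ref{family}]
Fix $R'>0$ and a basis vector $\xi$ of $\F$. Choose $n\ge R'$ such that $\xi$ involves only the first $d_n$ variables. For $d(x,y)\le R'$, the unit vectors $\Gamma(O(x,y))\xi$ have the same degree as $\xi$ and involve only the first $d_{n+1}$ variables. So they lie in a compact set. The vectors $b(x,y)$ lie in a bounded subset of $V_{n+1}$, hence also in a compact set. The map $(s,u,\eta)\mapsto W(su)\eta$ is continuous. Therefore the vectors $U_s(x,y)\xi$ with $d(x,y)\le R'$ form a precompact set for each $s$, and they are continuous in $s$ uniformly in $(x,y)$. By finite rank approximation, the same holds for $U_s(x,y)K$ with $K\in\K$. So Lemma \ref{twist} applies. The range of $\pi_s$ commutes with $\gamma$ because $U_s$ does.

(1) Continuity follows from the preceding paragraph and \eqref{basicK} for $a\in\IC[X]$, and then by density for all $a$. The second assertion is part of Lemma \ref{twist}. The third holds because $U_0(x,y)$ fixes the constants.

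(2) The commutator lies in $\cT^R$ and has entries $T(x,y)\otimes[U_s(x,y),G_s]$. These vanish for $s=0$. For $s>0$ they have norm at most $2\e\|T\|_\infty$, by Lemma \ref{estimates}(1) and \eqref{small}. Now apply \eqref{basicK}.

(3) Fix $L>0$. Since $f$ is a coarse embedding, there is $S>0$ such that $\|b(x,y)\|\ge5L$ whenever $p(y)\notin B_Y(p(x),S)$. For these pairs, Lemma \ref{estimates}(2) gives
$$\|Q_{Ls}U_s(x,y)Q_{Ls}\|\le\exp(-2L^2s^2).$$
Let $T\in\IC^{R'}[X]$, with $R'$ arbitrary. Applying Proposition \ref{truncation} to $T_S$, and \eqref{basicK} to $Q_{Ls}\pi_s(T-T_S)Q_{Ls}$, we get
$$\|Q_{Ls}\pi_s(T)Q_{Ls}\|\le\sqrt{N_S}\,\|\lambda(T)\|+n_{R'}\|T\|_\infty\exp(-2L^2s^2).$$
The maps $a\mapsto Q_{Ls}\pi_s(a)Q_{Ls}$ are contractions, and $S$ does not depend on $T$. So by density,
$$\limsup_{s\to\infty}\|Q_{Ls}\pi_s(a)Q_{Ls}\|\le\sqrt{N_S}\,\|\lambda(a)\|\qquad(a\in A).$$
For $a\in I$, we apply this to $a^*a$ and obtain $\|\pi_s(a)Q_{Ls}\|\to0$. Since $\|G_s\|\le1$ and $\|(1-Q_{Ls})G_s\|\le1/L$, it follows that $\limsup_s\|\pi_s(a)G_s\|\le\|a\|/L$. As $L$ was arbitrary, the limit is zero.
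\end{proof}

\begin{proof}[Proof of Proposition \ref{truncation}]
Let $T\in\IC^{R_0}[X]$ and $\eta>0$. Put $X_c=p^{-1}(B_Y(c,S))$. Each point of $X$ lies in at most $N_S$ of these sets. Choose $r$ and vectors $\xi^c_x$ as in the definition of equi-property A for the parameters $R_0,\eta$, and set $\xi^c_x=0$ for $x\notin X_c$. Define
$$h(x,y)=\langle\xi^{p(x)}_x,\xi^{p(x)}_y\rangle,$$
and let $M_h:\IC[X]\to\IC[X]$ be entrywise multiplication by $h$. If $y\notin X_{p(x)}$, then $h(x,y)=0$. If $y\in X_{p(x)}$ and $d(x,y)\le R_0$, then $|1-h(x,y)|\le\eta$. So \eqref{basic} gives
\begin{equation}\label{close}
\|M_h(T)-T_S\|\le\eta\,n_{R_0}\|T\|_\infty.
\end{equation}

We claim that $\|M_h(T')\|\le\sqrt{N_S}\|T'\|$ for every $R'$ and every $T'\in\IC^{R'}[X]$. For each pair $(c,z)$ with $z\in X_c$, put $\beta_{c,z}(x)=\xi^c_x(z)$, and let $\alpha_{c,z}$ be the product of $\beta_{c,z}$ with the characteristic function of $p^{-1}(c)$. Both functions are supported within distance $r$ of $z$, and
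$$h(x,y)=\sum_{c,z}\alpha_{c,z}(x)\beta_{c,z}(y),\qquad\sum_{c,z}\alpha_{c,z}^2=1,\qquad\sum_{c,z}\beta_{c,z}^2\le N_S.$$
By bounded geometry, we can colour the pairs with finitely many colours so that distinct pairs $(c,z)$, $(c',z')$ of the same colour have $d(z,z')>2r+R'$. Let $\alpha_j,\beta_j\in\ell^\infty(X)$ be the sums of the $\alpha_{c,z}$ and of the $\beta_{c,z}$ over the pairs of colour $j$. The separation makes all cross terms vanish, so
$$M_h(T')=\sum_j\alpha_jT'\beta_j,\qquad\sum_j\alpha_j^2=1,\qquad\sum_j\beta_j^2\le N_S.$$
The first sum is the product of a row of norm $1$, the matrix $\mathrm{diag}(T',\dots,T')$, and a column of norm at most $\sqrt{N_S}$. This proves the claim.

Thus $M_h$ extends to $A$ with norm at most $\sqrt{N_S}$. Since $h(x,y)=0$ for $d(x,y)>2r$, \eqref{basic} also gives $\|M_h(T')\|\le n_{2r}\|\lambda(T')\|$ for all $T'\in\IC[X]$. So the extension vanishes on $I$, and
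$$\|M_h(T)\|\le\sqrt{N_S}\,\mathrm{dist}(T,I)=\sqrt{N_S}\,\|\lambda(T)\|.$$
Combine this with \eqref{close} and let $\eta\to0$.
\end{proof}

\section{The proof of the main theorem}

In this section we turn Theorem \ref{family} into a homotopy of invertible elements. For $s>0$, the operator $2G_s-1=(1-\ii D/s)(1+\ii D/s)^{-1}$ is unitary, and conjugation by $\gamma$ sends it to its adjoint. So $\gamma(2G_s-1)$ is a self-adjoint unitary. Consequently
\begin{equation}\label{projection}
q=\tfrac12(1-\gamma)\quad\mbox{and}\quad q_s=q+\gamma G_s
\end{equation}
are projections. By continuity, so is $q_0=q+P$.

\begin{proof}[Proof of Theorem \ref{main}]
By the six-term exact sequence of $0\to I\to A\to\lambda(A)\to0$, it suffices to show that $K_1(I)$ and $K_0(I)\cong K_1(C_0(\IR)\otimes I)$ vanish. A class in either group is represented by a unitary $1+a$ with $a\in B\otimes I$, where $B$ is $M_n(\IC)$ or $C_0(\IR)\otimes M_n(\IC)$. We show that $[1+a]=0$ in $K_1(B\otimes I)$.

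Choose $R>0$ and a finite sum $\sum_jb_j\otimes T_j$, with $b_j\in B$ and $T_j\in\IC^R[X]$, at distance less than $1/8$ from $a$. Then choose $\e>0$ with
$$2\e n_R\sum_j\|b_j\|\|T_j\|_\infty<1/4.$$
Apply Theorem \ref{family} with these $R$ and $\e$, and put
$$a_s=(\mathrm{id}_B\otimes\pi_s)(a)\in M(B\otimes A\otimes\K).$$
Parts (1) and (3) of that theorem remain true after tensoring with $B$, by linearity and density. Part (1), applied to $a$ and $a^*$, shows in particular that $s\mapsto a_s$ is strictly continuous. Since $a_s$ commutes with $\gamma$, part (2) gives
$$\|[a_s,q_s]\|=\|[a_s,G_s]\|<1/2\qquad(s\ge0).$$

As $1+a_s$ is unitary, we have $\|a_s\|\le2$ and
$$(1+a_sq_s)(1+a_s^*q_s)=1+a_s[q_s,a_s^*]q_s.$$
The last term has norm less than $1$. The same holds with $a_s$ and $a_s^*$ interchanged, so $1+a_sq_s$ is invertible. Since $q$ commutes with $a_s$, the element $1+a_sq$ is unitary, with inverse $1+a_s^*q$. Therefore
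\begin{equation}\label{path}
g_s=(1+a_sq_s)(1+a_s^*q)=1+a_s\gamma G_s(1+a_s^*q)
\end{equation}
is invertible in $M(B\otimes A\otimes\K)$ for every $s\ge0$.

By part (1), $a_s\gamma G_s$ is a norm continuous path in the ideal $B\otimes I\otimes\K$. The factor $1+a_s^*q$ is bounded and strictly continuous, so $g_s-1$ is also a norm continuous path in this ideal. The ideal contains $g_s^{-1}-1=g_s^{-1}(1-g_s)$ as well. Thus $(g_s)_{s\ge0}$ is a continuous path of invertible elements in the unitization of $B\otimes I\otimes\K$.

It remains to look at the two ends. Since $Pq=0$ and $q$ commutes with $a_0^*$, part (1) gives $g_0=1+a\otimes P$. By part (3), $\|g_s-1\|=\|a_sG_s\|\to0$ as $s\to\infty$. Hence $[1+a\otimes P]=0$ in $K_1(B\otimes I\otimes\K)$. As $P$ has rank one, stability of $K$-theory gives $[1+a]=0$.

The argument applies to both choices of $\cC$, so both maps in Theorem \ref{main} are isomorphisms.
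\end{proof}

\begin{thebibliography}{99}

\bibitem{Cuntz} J. Cuntz, $K$-theoretic amenability for discrete groups, \emph{J. Reine Angew. Math.} 344 (1983), 180--195.

\bibitem{DWY} J. Deng, Q. Wang and G. Yu, The coarse Baum--Connes conjecture for certain relative expanders, \emph{Adv. Math.} 424 (2023), 109088.

\bibitem{GWY} G. Gong, Q. Wang and G. Yu, Geometrization of the strong Novikov conjecture for residually finite groups, \emph{J. Reine Angew. Math.} 621 (2008), 159--189.

\bibitem{GLWZ} L. Guo, Z. Luo, Q. Wang and Y. Zhang, $K$-theory of the maximal and reduced Roe algebras of metric spaces with A-by-CE coarse fibrations, arXiv:2110.15624.

\bibitem{GWYao} L. Guo, H. Wang and X. Yao, The $K$-theory of maximal and reduced Roe algebras for Hecke pairs with equivariant coarse embeddings, arXiv:2601.14682.

\bibitem{HG} N. Higson and E. Guentner, Group $C^*$-algebras and $K$-theory, in \emph{Noncommutative Geometry}, Lecture Notes in Math. 1831, Springer, 2004, 137--251.

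\bibitem{HK} N. Higson and G. Kasparov, $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space, \emph{Invent. Math.} 144 (2001), 23--74.

\bibitem{HKT} N. Higson, G. Kasparov and J. Trout, A Bott periodicity theorem for infinite dimensional Euclidean space, \emph{Adv. Math.} 135 (1998), 1--40.

\bibitem{JV} P. Julg and A. Valette, $K$-theoretic amenability for $SL_2(\mathbb{Q}_p)$, and the action on the associated tree, \emph{J. Funct. Anal.} 58 (1984), 194--215.

\bibitem{Par} K. R. Parthasarathy, \emph{An Introduction to Quantum Stochastic Calculus}, Monographs in Mathematics 85, Birkh\"auser, 1992.

\bibitem{SW} J. \v{S}pakula and R. Willett, Maximal and reduced Roe algebras of coarsely embeddable spaces, \emph{J. Reine Angew. Math.} 678 (2013), 35--68.

\bibitem{Tu} J.-L. Tu, La conjecture de Baum--Connes pour les feuilletages moyennables, \emph{$K$-Theory} 17 (1999), 215--264.

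\bibitem{WY} R. Willett and G. Yu, \emph{Higher Index Theory}, Cambridge Studies in Advanced Mathematics 189, Cambridge University Press, 2020.

\bibitem{Yu} G. Yu, The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space, \emph{Invent. Math.} 139 (2000), 201--240.

\end{thebibliography}

\end{document}
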